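\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[hmargin=2cm,vmargin=3cm]{geometry}
\newtheorem{result}{Result}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\N}{\bar{D}}
\newcommand{\ROC}{\mathrm{ROC}}
\newcommand{\AROC}{\mathrm{AROC}}
\newcommand{\AUC}{\mathrm{AUC}}
\newcommand{\AAUC}{\mathrm{AAUC}}
\newcommand{\dd}{\mathrm{d}}

\title{The exact relationship between the pooled and the covariate-adjusted ROC curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The accuracy of a diagnostic test can be summarised by the pooled receiver operating characteristic (ROC) curve or by the covariate-adjusted ROC (AROC) curve. In\'acio de Carvalho and Rodr\'iguez-\'Alvarez (2018) state that the former lies below the latter whenever the covariate-specific curves are concave and the covariates have the same distribution in the diseased and nondiseased groups. We show that this statement is false and replace it by necessary and sufficient conditions for two given curves to be the pooled and the adjusted curve of one test. Under the same hypotheses, the pooled curve can exceed the adjusted one by $1/4$, and its area can be larger by $1/8$, and neither constant can be improved. We then remove the hypotheses. Without concavity we again determine all attainable pairs of curves. For arbitrary covariate distributions we find the exact range of the pooled operating points, sharp bounds on the pooled area, and the closure of the set of pooled curves.
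\end{abstract}

\noindent\textsc{key words:} Covariate-adjustment; Diagnostic test; Increasing concave order; Matching; Receiver operating characteristic curve

\section{\large\textsf{INTRODUCTION}}
The outcome of a medical test often depends on characteristics of the subject other than disease status. An evaluation of the test may apply one threshold to everybody, or it may adapt the threshold to these characteristics. To interpret either analysis, one needs to know how far apart the two can be.

Let $(X_D,Y_D)$ and $(X_{\N},Y_{\N})$ denote the covariate vector and the test outcome of a diseased and of a nondiseased subject. A \emph{model} consists of the covariate distributions $H_D$ and $H_{\N}$, together with conditional distributions $F_D(\cdot\mid x)$ and $F_{\N}(\cdot\mid x)$ of the outcomes, which are assumed to have densities. The pooled distributions are $F_D$ and $F_{\N}$. A threshold $c$ yields the \emph{operating point} $(t(c),p(c))$, where $t(c)=1-F_{\N}(c)$ is the false positive fraction (FPF) and $p(c)=1-F_D(c)$ is the true positive fraction (TPF). In terms of the placement values
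\[
U=1-F_{\N}(Y_D\mid X_D),\qquad V=1-F_{\N}(Y_D),
\]
the covariate-specific curve, the adjusted curve of Janes and Pepe (2009) and the pooled curve are
\[
\ROC(t\mid x)=\Pr(U\le t\mid X_D=x),\qquad \AROC(t)=\Pr(U\le t),\qquad \ROC(t)=\Pr(V\le t).
\]
The areas under the last two are $\AAUC=1-E(U)$ and $\AUC=1-E(V)$. We call a model \emph{matched} if $H_D=H_{\N}$, and \emph{concave} if all its covariate-specific curves are concave.

Pepe (2003, Chapter 6) and Janes and Pepe (2008) proved that $\ROC\le\AROC$ in a matched concave model whose covariate-specific curves all coincide. The Result in the Appendix of In\'acio de Carvalho and Rodr\'iguez-\'Alvarez (2018) asserts this inequality for every matched concave model. (We refer to the arXiv text, and have not checked whether the statement appears in the later article of In\'acio and Rodr\'iguez-\'Alvarez, 2022.) The closest recent work known to us is that of Gonz\'alez-P\'erez et al.\ (2026). They bound the difference between the curves of a raw and a corrected score from below in terms of the joint likelihood ratio, and give sufficient conditions for each ordering. We also mention Fanjul-Hevia et al.\ (2024), who test the hypothesis $\ROC=\AROC$, and Pic et al.\ (2026), who study which ways of aggregating ROC curves preserve dominance and concavity. These works do not determine which pooled curves are compatible with a given adjusted curve.

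That is the question answered here. For matched models we give explicit necessary and sufficient conditions, with and without concavity. For arbitrary covariate distributions we give the exact range of the operating points, sharp bounds on the AUC, and a criterion for whole curves up to limits.

Section~\ref{examples} presents two counterexamples to the 2018 statement. Section~\ref{main} contains the results, and Section~\ref{application} applies them to published estimates. Section~\ref{remarks} discusses what remains open. The proofs are in the Appendix.

\section{\large\textsf{MOTIVATIONAL EXAMPLES}}\label{examples}
Let the covariate equal $0$ or $2$, each with probability $1/2$ in both groups, and let
\[
Y_{\N}\mid x\sim N(-x,1),\qquad Y_D\mid x\sim N(x,1).
\]
The curves $\ROC(t\mid x)=\Phi\{2x+\Phi^{-1}(t)\}$ are concave. The threshold $c=0$ has FPF $t=\{1/2+\Phi(-2)\}/2\approx0.261$, and
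\[
\ROC(t)=1-t>0.73,\qquad \AROC(t)\le (t+1)/2<0.64.
\]
So the asserted inequality fails in a normal linear model. The threshold $0$ corresponds to a likelihood ratio of one in both strata, and such rules are optimal by the Neyman--Pearson lemma (McIntosh and Pepe, 2002). The argument given in 2018 uses one symbol for two variables of integration. With $t_x=1-F_{\N}(c\mid x)$ and $H=H_D=H_{\N}$, Jensen's inequality gives
\[
\AROC\{t(c)\}\ge\iint\ROC(t_{x'}\mid x)\,\dd H(x')\,\dd H(x),
\]
whereas the pooled TPF is $\int\ROC(t_x\mid x)\,\dd H(x)$. These two integrals need not agree when the covariate-specific curves differ.

Our second example will turn out to be extremal. Fix $m\in[0,1]$ and $s\in(0,1]$. In a stratum of probability $m$, let $Y_{\N}$ be uniform on $(0,1)$ and $Y_D$ uniform on $(1-s,1)$. In the other stratum, let $Y_{\N}$ be uniform on $(-1,0)$ and $Y_D$ uniform on $(1,2)$. This model is matched and concave, and
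\begin{equation}\label{extremal}
\ROC(ms)=1,\quad \AROC(ms)=1-m(1-m),\quad \AUC=1-\frac{m^2s}{2},\quad \AAUC=1-\frac{ms}{2}.
\end{equation}

\section{\large\textsf{ATTAINABLE PAIRS OF CURVES}}\label{main}
By a \emph{curve} we mean the distribution function of a random variable with values in $[0,1]$. The quantile function of a curve $A$ is $A^{-1}$, and $|B|$ is the Lebesgue measure of a set $B$.

By Khintchine's theorem (Feller, 1971, Section V.9), a curve $A$ is concave if and only if it is the distribution of a product $S\eta$, where $S\in[0,1]$ and $\eta$ is an independent standard uniform variable. Equivalently, $A(t)=E\min(t/S,1)$, with $t/0=\infty$. The distribution $G$ of $S$ is determined by $G(s)=A(s)-sA'(s+)$ for $0<s<1$. Moreover, $\Pr(S=1)=A'(1-)$ and $E(S)=2(1-\int_0^1A)$.

Results \ref{r1}--\ref{r4} are stated for an atomless $H_D$, as is the case when one covariate is continuous. Their `only if' parts hold for all covariate distributions.

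\subsection{Equal covariate distributions}
For a concave curve $A$, a curve $R$ and $0<a\le1$, put
\[
\varphi(a)=E\min(S,a)=a\{1+A(a)\}-2\int_0^aA(t)\,\dd t,\qquad
\psi(a)=\int_0^1\min\{1,aR'(t)\}\,\dd t,
\]
where $R'$ is the almost everywhere derivative of $R$. The first result says exactly what the hypotheses of the 2018 statement imply.

\begin{result}\label{r1}
Let $H$ be atomless, let $A$ be a concave curve and let $R$ be a curve. There is a concave model with $H_D=H_{\N}=H$, $\AROC=A$ and $\ROC=R$ if and only if both of the following hold.
\begin{enumerate}
\item[(a)] $R(t)\ge t$ on $[0,1]$, and $|\{t:R(t)=t\}|\le A'(1-)$.
\item[(b)] $\psi\ge\varphi$ on $(0,1]$, and the continuous part of $G$ gives no mass to $K=\{a\in(0,1]:\psi(a)=\varphi(a)\}$.
\end{enumerate}
\end{result}

The inequality $\psi\ge\varphi$ is a comparison of experiments in the sense of Blackwell (1953). It says that the pooled test is no more informative than a test which also reveals the latent variable $S$. The clauses on the two contact sets settle the boundary cases.

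\begin{corollary}\label{c1}
In every matched concave model, for $0<t<1$,
\[
t\le\ROC(t)\le\AROC(t)+\begin{cases}1/4,&t\le1/2,\\ t(1-t),&t\ge1/2,\end{cases}
\]
and
\[
1/2\le\AUC\le1-2(1-\AAUC)^2\le\AAUC+1/8.
\]
With a binary covariate, the upper bound on $\ROC(t)$ is attained for each $t$, the quadratic bound is attained for each value of the AAUC, and the constant $1/8$ is attained.
\end{corollary}

We next drop concavity. For any curve $A$, let
\[
L(p)=\int_0^pA^{-1}(v)\,\dd v,\qquad \bar L(p)=1-\int_p^1\{1-A^{-1}(v)\}\,\dd v.
\]

\begin{result}\label{r2}
Let $H$ be atomless and let $A$ and $R$ be curves. There is a model with $H_D=H_{\N}=H$, $\AROC=A$ and $\ROC=R$ if and only if
\[
L(p)\le R^{-1}(p)\le\bar L(p),\qquad 0<p<1,
\]
with both inequalities strict for almost every $p$ such that $0<R^{-1}(p)<1$.
\end{result}

\subsection{Arbitrary covariate distributions}
Let $W$ be the density, with respect to $H_D$, of the absolutely continuous part of $H_{\N}$, evaluated at $X_D$. Thus $E(W)\le1$, and $W=1$ in a matched model. Let $w$ be the quantile function of $W$. In the next two results, $H_D$ is atomless, $H_{\N}$ is arbitrary, and all models have these covariate distributions and a given adjusted curve $A$. In the statements on concave models, $A$ is concave.

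\begin{result}\label{r3}
Let $0<p<1$. The pair $(t,p)$ is an operating point of some model if and only if
\begin{equation}\label{band}
\int_0^pw(v)A^{-1}(p-v)\,\dd v\le t\le1-\int_0^{1-p}w(v)\{1-A^{-1}(p+v)\}\,\dd v.
\end{equation}
It is an operating point of some concave model if and only if
\begin{equation}\label{bandc}
\int_0^pw(v)G^{-1}(p-v)\,\dd v\le t\le1-\int_0^{1-p}w(v)\,\dd v.
\end{equation}
\end{result}

\begin{result}\label{r4}
A curve $R$ is a weak limit of pooled ROC curves of models if and only if there is a coupling of $W$, $U\sim A$ and $V\sim R$ such that
\begin{equation}\label{coup}
E\{WU\,I(V\le t)\}\le t,\qquad E\{W(1-U)I(V\ge t)\}\le1-t,\qquad 0\le t\le1.
\end{equation}
It is a weak limit of pooled ROC curves of concave models if and only if there is a coupling of $W$, $S\sim G$ and $V\sim R$ such that, for all Borel sets $B\subset[0,1]$,
\begin{equation}\label{coupc}
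E\{WS\,I(V\in B)\}\le|B|,\qquad E\{W I(V\ge t)\}\le1-t,\qquad 0\le t\le1.
\end{equation}
\end{result}

\begin{corollary}\label{c2}
Put $\Lambda(m)=\int_0^m(m-v)w(v)\,\dd v$. Every model satisfies
\[
\Lambda(\AAUC)\le\AUC\le1-\Lambda(1-\AAUC),
\]
and every concave model satisfies
\[
\Lambda(1)\le\AUC\le1-\Lambda\{2(1-\AAUC)\}.
\]
All four bounds are best possible for each atomless $H_D$, each $H_{\N}$ and each possible value of the AAUC.
\end{corollary}

For matched models $\Lambda(m)=m^2/2$. The first pair of bounds is then of the kind familiar from Hand's paradox on paired and unpaired comparisons (Hand, 1992; Fay et al., 2018), and we do not claim that special case as new.

\subsection{When pooling always attenuates the curve}
The last result is a converse to the theorem of Pepe (2003) and Janes and Pepe (2008). Their hypotheses cannot be relaxed by any condition on the covariate distributions and the continuous covariate-specific curves alone.

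\begin{result}\label{r5}
Fix $H_D$ and $H_{\N}$, the latter not a point mass, and a measurable family of continuous curves $\rho_x$ with $\rho_x(0)=0$. Then $\ROC\le\AROC$ holds in every model with these covariate distributions and with $\ROC(\cdot\mid x)=\rho_x$ if and only if $H_D=H_{\N}$ and almost all the $\rho_x$ equal one concave curve.
\end{result}

\section{\large\textsf{APPLICATION}}\label{application}
In\'acio de Carvalho and Rodr\'iguez-\'Alvarez (2018) evaluate the body mass index as a marker of cardiovascular risk. The table gives their point estimates and the largest AUC that Corollary~\ref{c1} allows in a matched concave model.
\begin{center}
\begin{tabular}{lccc}
& Whole sample & Women & Men\\\hline
AAUC & 0.667 & 0.684 & 0.661\\
Pooled AUC & 0.766 & 0.800 & 0.725\\
$1-2(1-\AAUC)^2$ & 0.778 & 0.800 & 0.770\\\hline
\end{tabular}
\end{center}
If the 2018 statement were true, a pooled AUC above the AAUC would establish, under concavity, that the covariate distributions differ between the groups. In fact none of the three pooled areas exceeds the bound. Those authors report directly that age is associated with disease in their data, and we do not question this. It cannot, however, be inferred from the two areas.

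\section{\large\textsf{CONCLUDING REMARKS}}\label{remarks}
For matched models with an atomless covariate distribution, Results \ref{r1} and \ref{r2} describe all pairs of pooled and adjusted curves. Two limitations remain. First, for a prescribed discrete covariate distribution our conditions are necessary but need not be sufficient.

Second, for unequal covariate distributions, Result~\ref{r4} describes the closure of the set of curves, and does so through a coupling rather than a formula. There is a reason for this. With $Z=1/R'(V)$ and $R$ absolutely continuous, the first condition in \eqref{coupc} reads $E(WS\mid V)\le Z$. If $E\log W+E\log S=E\log Z$, with all terms finite, Jensen's inequality forces $WS=Z$. One must then couple three given distributions so that their sum is constant. This is the joint mixability problem (Wang and Wang, 2016), for which we know of no general closed-form solution.

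\appendix
\section{\large\textsf{APPENDIX}}
\subsection{Preliminaries}
We use three classical facts.
\begin{itemize}
\item If $S$ and $Z$ are nonnegative and integrable, and $E\min(S,a)\le E\min(Z,a)$ for all $a>0$, then they can be coupled so that $E(S\mid Z)\le Z$ (Strassen, 1965).
\item Among couplings of two nonnegative variables, the expected product is smallest when they are oppositely ordered (the Hardy--Littlewood inequality).
\item Every distribution on a Euclidean space is the image of any given atomless distribution under a measurable map.
\end{itemize}

Write $X=X_D$ and $t_x(c)=1-F_{\N}(c\mid x)$. Since $U=t_X(Y_D)$,
\begin{equation}\label{basic}
t(c)\ge E\{Wt_X(c)\}\ge E\{WU\,I(Y_D>c)\}.
\end{equation}
The variable $p(Y_D)$ is uniform and $V$ is almost surely a nondecreasing function of it. Hence, with $R=\ROC$,
\begin{equation}\label{quant}
V=t(Y_D)=R^{-1}\{p(Y_D)\}\quad\text{almost surely}.
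\end{equation}
By \emph{reflection} we mean changing the sign of the outcomes. This replaces $U$, $V$ and $(t,p)$ by $1-U$, $1-V$ and $(1-t,1-p)$.

\begin{lemma}\label{l1}
Every curve $R$ is the ROC curve of a pair of densities $f_D,f_{\N}$. For any such pair, $Z=f_{\N}(Y_D)/f_D(Y_D)$ satisfies $E\min(Z,a)=\psi(a)$.
\end{lemma}
\begin{proof}
Put
\begin{equation}\label{yz}
y(p)=-p-R^{-1}(p),\qquad z(t)=-t-R(t).
\end{equation}
Then $z(t)>y(p)$ if and only if $t<R^{-1}(p)$. Let $Y_D$ and $Y_{\N}$ be the images of a standard uniform variable under $y$ and $z$. Their distribution functions are Lipschitz, and $V\sim R$.

Now take any such pair of densities. The absolutely continuous function $1-F_{\N}$ maps $\{f_{\N}=0\}$ to a Lebesgue null set, so the part of $f_D$ on this set contributes only to the singular part of $R$. The remaining part is $\lambda\,\dd F_{\N}$, with $\lambda=f_D/f_{\N}$, and its image has density $\lambda\{F_{\N}^{-1}(1-t)\}$. This density therefore equals $R'(t)$ almost everywhere, and $\psi(a)=\int\min(f_{\N},af_D)=E\min(Z,a)$.
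\end{proof}

\begin{lemma}\label{l2}
In a concave model with $\AROC=A$, the probability space can be enlarged to carry a variable $S\sim G$ with the following properties.
\begin{enumerate}
\item[(i)] Given $(X,S)$ with $S>0$, the distribution of $Y_D$ is at most $S^{-1}$ times the distribution $F_{\N}(\cdot\mid X)$.
\item[(ii)] For $H_D$-almost every $x$ and all $c$, $F_D(c\mid x)\le F_{\N}(c\mid x)$. If the two sides are equal and lie in $(0,1)$ for some $c$, then $\Pr(S=1\mid X=x)=1$.
\end{enumerate}
Consequently, for Borel sets $B$ and real $c$,
\begin{equation}\label{basicc}
E\{WS\,I(Y_D\in B)\}\le\Pr(Y_{\N}\in B),\qquad E\{WI(Y_D\le c)\}\le F_{\N}(c).
\end{equation}
\end{lemma}
\begin{proof}
Apply Khintchine's theorem given $X$ to write $U=S\eta$, with $\eta$ uniform and independent of $(X,S)$. Then $S\sim G$, by uniqueness of $G$. When $S>0$, the variable $1-U$ almost surely avoids the countably many levels at which $F_{\N}(\cdot\mid X)$ is flat. Thus $Y_D=F_{\N}^{-1}(1-S\eta\mid X)$, which gives (i). For (ii), put $u=t_x(c)$ and note that
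\[
F_D(c\mid x)\le\Pr(S\eta\ge u\mid X=x)\le1-u.
\]
For $0<u<1$ the last inequality is strict unless $S=1$ almost surely given $x$. Multiplying (i) and (ii) by $W$ and taking expectations gives \eqref{basicc}.
\end{proof}

\subsection{Proof of Result \ref{r1}}
Given pooled densities with ROC curve $R$, let $C=\{c:F_D(c)=F_{\N}(c)\}$. An absolutely continuous function has zero derivative almost everywhere on its zero set, so $f_D=f_{\N}$ almost everywhere on $C$. For $0<t<1$, we have $R(t)=t$ if and only if $F_{\N}^{-1}(1-t)\in C$. Hence
\begin{equation}\label{gamma}
\gamma:=|\{t:R(t)=t\}|=\Pr(Y_{\N}\in C)=\Pr(Y_D\in C).
\end{equation}
Also, $R(t)\ge t$ for all $t$ if and only if $F_D\le F_{\N}$.

\medskip\noindent\textbf{Necessity of (a).}
Here $W=1$, so \eqref{basicc} gives $F_D\le F_{\N}$. For $c\in C$, Lemma~\ref{l2}(ii) forces $F_D(c\mid x)=F_{\N}(c\mid x)$ for almost every $x$. By continuity and separability, the exceptional set can be chosen independently of $c\in C$. If $x$ is not exceptional and $\Pr(S=1\mid X=x)<1$, then $F_D(\cdot\mid x)$ takes only the values $0$ and $1$ on $C$, so $\Pr(Y_D\in C\mid X=x)=0$. Therefore $\gamma\le\Pr(S=1)=A'(1-)$.

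\medskip\noindent\textbf{Necessity of (b).}
By \eqref{basicc}, $E(S\mid Y_D)\le Z$. For every $a>0$ it follows that
\begin{equation}\label{icv}
E\min(Z,a)\ge E\{S\,I(Z<a)+a\,I(Z\ge a)\}\ge E\min(S,a),
\end{equation}
which gives $\psi\ge\varphi$. If $a\in K$, the second inequality is an equality. Then, almost surely, $S<a$ implies $Z<a$, and $S>a$ implies $Z\ge a$. Apply this to a countable dense subset of $K$. All but countably many points of $K$ are limits of $K$ from both sides, so $Z=S$ almost surely on the event that $S$ lies in $K$ and outside a certain countable set.

By Lemma~\ref{l2}(i), $Y_D$ has a density given $S=s>0$. The level sets $\{f_{\N}/f_D=s\}$ are disjoint, so only countably many have positive Lebesgue measure. Thus $\Pr(Z=s\mid S=s)=0$ for $G$-almost every $s$ outside a countable set. Hence the restriction of $G$ to $K$ is purely atomic.

\medskip\noindent\textbf{Sufficiency.}
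Take densities with ROC curve $R$ from Lemma~\ref{l1}. We split them into strata in three steps.

\medskip\noindent\emph{Step 1. Removing the contact with the diagonal.}
If $\gamma=1$, both curves are the diagonal and there is nothing to prove. If $0<\gamma<1$, form a stratum of probability $\gamma$ in which both groups have density $f_DI_C/\gamma$. Its curve is the diagonal, which corresponds to $S=1$. Remove this stratum from both densities, remove mass $\gamma$ from the atom of $G$ at $1$, as (a) permits, and renormalise. Since $Z=1$ on $\{Y_D\in C\}$, this divides both $F_{\N}-F_D$ and $\psi-\varphi$ by $1-\gamma$. We may therefore assume (b), together with
\begin{equation}\label{strict}
F_D(Y_D)<F_{\N}(Y_D)\quad\text{almost surely}.
\end{equation}

\noindent\emph{Step 2. Coupling $S$ with the outcome.}
The function $\psi-\varphi$ is continuous and positive on the open set $O=(0,1)\setminus K$. So $O$ can be partitioned into countably many intervals $(l,r]$, on each of which $\psi-\varphi\ge r-l$. By (b), $S$ almost surely takes only countably many values outside $O$. Let $J$ record the interval containing $S$ if $S\in O$, and the value of $S$ otherwise. Put $\tilde S=E(S\mid J)$.

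The difference $E\min(\tilde S,a)-\varphi(a)$ vanishes unless $a$ belongs to one of the intervals $(l,r]$, and it is then at most $r-l$. Thus $E\min(\tilde S,a)\le E\min(Z,a)$ for $0<a\le1$. The same holds for $a>1$, because $\tilde S\le1$. By Strassen's theorem there is a coupling with $E(\tilde S\mid Z)\le Z$. Extend it so that $Y_D,Z,\tilde S,J,S$ form a Markov chain in this order. Then $S$ is independent of $Y_D$ given $J$, and $E(S\mid Y_D)\le Z$. Hence
\[
g(y):=E(S\mid Y_D=y)f_D(y)\le\min\{f_D(y),f_{\N}(y)\}\quad\text{almost everywhere}.
\]

\noindent\emph{Step 3. Placing the remaining nondiseased subjects.}
Put
\[
M_D(y)=\int_{-\infty}^y(f_D-g),\qquad M_{\N}(y)=\int_{-\infty}^y(f_{\N}-g),\qquad
\tau(y)=\inf\{u:M_{\N}(u)\ge M_D(y)\}.
\]
The functions $M_D$ and $M_{\N}$ are continuous and nondecreasing, with the same total mass, so $\tau$ carries the density $f_D-g$ to $f_{\N}-g$. Their difference is $F_{\N}-F_D$, so \eqref{strict} gives $\tau(Y_D)<Y_D$ almost surely. Let $Q$ be the first rational number, in a fixed enumeration, that lies strictly between $\tau(Y_D)$ and $Y_D$.

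Take $(J,Q,S)$ as the covariate in both groups. Given this covariate, the distribution $P_{JQ}$ of $Y_D$ depends only on $(J,Q)$. It has a density, because $(J,Q)$ takes countably many values. Give $Y_{\N}$ the conditional distribution
\[
S\,P_{JQ}+(1-S)\,P_{JQ}\circ\tau^{-1}.
\]
If $E(1-S\mid J)>0$, then a positive multiple of $P_{JQ}$ is dominated by $f_D-g$, so the second component has a density. Otherwise $S=1$ and that component is absent.

The first component lies above $Q$ and the second below $Q$. Hence $U$ is conditionally uniform on $(0,S)$, or equal to $0$ if $S=0$. The model is therefore concave, with $\AROC=A$. The pooled densities are $f_D$ and $g+(f_{\N}-g)=f_{\N}$, so $\ROC=R$. Finally, the stratum label can be realised as a function of a covariate with distribution $H$. \qed

\subsection{Proof of Result \ref{r2}}
\textbf{Necessity.}
By \eqref{basic} with $W=1$,
\[
t(c)=E\{t_X(c)\}\ge E\{U\,I(Y_D>c)\}\ge L\{p(c)\}.
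\]
With \eqref{quant} and left continuity, this gives $R^{-1}\ge L$.

Let $C'=\{c:t(c)=L\{p(c)\}>0\}$. For $c\in C'$ both inequalities are equalities. The first gives $t_X(c)=0$ almost surely on $\{Y_D\le c\}$. The second gives $U\ge A^{-1}\{p(c)\}>0$ almost surely on the same event. Apply both statements to a countable dense subset of $C'$. If $Y_D$ were a limit from the right of points $c_n$ of this subset, we would have both $U>0$ and $U=\lim t_X(c_n)=0$. All but countably many points of $C'$ are such limits, so $\Pr(Y_D\in C')=0$. By \eqref{quant}, $R^{-1}>L$ almost everywhere on $\{R^{-1}>0\}$. The statements about $\bar L$ follow by reflection.

\medskip\noindent\textbf{Sufficiency.}
Call an interval $(l,r)$ \emph{good} if $L(r)\le R^{-1}(p)\le\bar L(l)$ for all $p\in(l,r)$. All sufficiently short intervals around $p$ are good in each of the following cases:
\begin{itemize}
\item $R^{-1}$ is continuous at $p$, and both inequalities are strict at $p$;
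\item $R^{-1}=0$ near $p$, so that $L=0$ near $p$;
\item $R^{-1}=1$ near $p$, so that $\bar L=1$ near $p$.
\end{itemize}
These cases cover almost every $p$. The maximal good dyadic intervals therefore partition $(0,1)$ up to a null set.

Let $\xi$ be a standard uniform function of the covariate, let $(l,r)$ be the interval containing it, and put $u=A^{-1}(\xi)$. With $y$ and $z$ as in \eqref{yz}, let $Y_D$ be the image under $y$ of a uniform variable on $(l,r)$. Let $Y_{\N}$ be the image under $z$ of a variable that is uniform on $(L(l),L(r))$ with probability $u$, and uniform on $(\bar L(l),\bar L(r))$ with probability $1-u$. Because $(l,r)$ is good, the first component lies above all the diseased outcomes of the stratum, and the second lies below them. Thus $U=u$ and $\AROC=A$.

The two intervals have lengths $\int_l^rA^{-1}$ and $\int_l^r(1-A^{-1})$, which equal the total probabilities assigned to them. Since $L$ and $\bar L$ are Lipschitz, with $L(0)=0$, $L(1)=\bar L(0)$ and $\bar L(1)=1$, all these intervals together partition $(0,1)$ up to a null set. The pooled outcomes are therefore the images of a standard uniform variable under $y$ and $z$, and $\ROC=R$. \qed

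\subsection{Proof of Result \ref{r3}}
\textbf{Necessity.}
Conditionally on an event of probability $p$, the quantile of a variable at level $v/p$ is at least its unconditional quantile at level $v$. Apply this and the Hardy--Littlewood inequality on $\{Y_D>c\}$. Then \eqref{basic} gives the lower bound in \eqref{band}, and the first inequality in \eqref{basicc} gives the lower bound in \eqref{bandc}. The upper bound in \eqref{band} follows by reflection. The upper bound in \eqref{bandc} follows from the second inequality in \eqref{basicc}.

\medskip\noindent\textbf{Sufficiency.}
Since $H_D$ is atomless, we can split the level sets of $W$ to obtain a standard uniform function $\xi$ of the covariate with $W=w(\xi)$.

Consider first concave models. A stratum with curve $\min(t/s,1)$ is obtained from two adjacent unit intervals carrying uniform distributions. The upper interval carries all the diseased and a fraction $s$ of the nondiseased, and the lower one carries the other nondiseased. By translating the stratum, we can give the threshold $0$ either TPF $1$ with any FPF in $[s,1]$, or TPF and FPF both $0$.

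Assign $s=G^{-1}(p-\xi)$ when $\xi<p$, and $s=G^{-1}(\xi)$ otherwise. Then $\AROC=A$. Give TPF $1$ to the strata with $\xi\in(b,b+p)$, and TPF and FPF $0$ to the others, so that the pooled TPF is $p$. We now raise the pooled FPF continuously in three stages.
\begin{itemize}
\item With $b=0$, raise the FPFs of the selected strata from $s$ to $1$. The pooled FPF moves from the lower bound in \eqref{bandc} to $\int_0^pw$.
\item Increase $b$ to $1-p$, keeping FPF $1$ in the selected strata. The pooled FPF moves to $\int_{1-p}^1w$.
\item Raise from $0$ to $1$ the FPF on the $H_D$-null set that carries the singular part of $H_{\N}$. The pooled FPF moves to $1-\int_0^{1-p}w$.
\end{itemize}
This covers the whole interval \eqref{bandc}.

For general models, use three adjacent intervals. From top to bottom, they carry a fraction $u$ of the nondiseased, all the diseased, and the other nondiseased, so that $U=u$. The same argument, with $A$ in place of $G$, covers all $t$ from the lower bound in \eqref{band} to $1-\int_0^{1-p}w$. By reflection, all $t$ from $\int_0^pw$ to the upper bound are covered too. These ranges overlap, because $\int_0^pw+\int_0^{1-p}w\le E(W)\le1$. \qed

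\subsection{Proof of Result \ref{r4}}
\textbf{Necessity.}
The events $\{V\le t\}$ and $\{V\ge t\}$ say that $Y_D$ lies in a half-line, of nondiseased probability $t$ and $1-t$ respectively. So \eqref{basic} and its reflection give \eqref{coup} in every model. As $1-F_{\N}(Y_{\N})$ is uniform, \eqref{basicc} gives \eqref{coupc} in every concave model.

Along a weakly convergent sequence of pooled curves, the couplings are tight, and we pass to a subsequential limit. The inequalities for relatively open subsets of $[0,1]$ survive, because the integrands are nonnegative and lower semicontinuous. The others follow by approximating the sets from outside.

\medskip\noindent\textbf{Sufficiency.}
Put $T=U$ under \eqref{coup} and $T=S$ under \eqref{coupc}. We first construct $V_1\le V\le V_2$, with $V_1=V$ under \eqref{coupc}, such that
\[
\mu(B):=E\big[W\{T\,I(V_1\in B)+(1-T)I(V_2\in B)\}\big]\le|B|.
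\]
Let $\nu_1(B)=E\{WT\,I(V\in B)\}$ and $\nu_2(B)=E\{W(1-T)I(V\in B)\}$. If a measure $\beta$ satisfies $\nu_2[t,1]\le\beta[t,1]$ for all $t$, the quantile coupling moves $\nu_2$ rightwards onto the rightmost part of $\beta$ of the same mass. We obtain $V_2$ by applying this transition to $V$. Under \eqref{coupc}, take for $\beta$ Lebesgue measure minus $\nu_1$. Under \eqref{coup}, take for $\beta$ Lebesgue measure, and obtain $V_1$ by moving $\nu_1$ leftwards in the same way. In this second case the two images are Lebesgue measure on end intervals of total length $E(W)\le1$. In both cases $\mu$ is as required.

Fix $\varepsilon>0$ and partition the covariate space according to $k=\lfloor W/\varepsilon\rfloor$. On each part, choose functions $(T,V,V_1,V_2)$ of the covariate that have the conditional distribution of the coupling given $k$. These functions have the original joint distribution. The measure $\mu_\varepsilon$ that they define in place of $\mu$ is within $2\varepsilon$ of $\mu$ in total variation, as is seen by replacing $W$ with $k\varepsilon$ in both.

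Given the covariate, let $\eta$ be uniform and set $-Y_D=V+\varepsilon\eta$. With probability $1-T$, set $-Y_{\N}=V_2+\varepsilon(1+\eta)$. With probability $T$, set $-Y_{\N}=V_1-\varepsilon\eta$ under \eqref{coup}, and $-Y_{\N}=V+\varepsilon\eta$ under \eqref{coupc}. The covariate-specific placement value is $T$ in the first case and uniform on $(0,T)$ in the second. So $\AROC=A$, and the second model is concave.

On the $H_D$-null set carrying the singular part of $H_{\N}$, give the negated outcomes the distribution proportional to Lebesgue measure minus $\mu$. Both this part of $H_{\N}$ and this measure have mass $1-E(W)$. As $\varepsilon\to0$, the pooled distribution function of $-Y_{\N}$ converges uniformly to the standard uniform one, and $-Y_D$ converges in distribution to $R$. Hence the pooled ROC curves converge weakly to $R$. \qed

\subsection{Proofs of Corollaries \ref{c1} and \ref{c2}}
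We start with Corollary~\ref{c2}. By \eqref{quant}, $(R^{-1}(p),p)$ is an operating point for almost every $p$, and $1-\AUC=\int_0^1R^{-1}$. Put $m=E(U)=1-\AAUC$. Since $A^{-1}\le1$, integrating the lower bound in \eqref{band} gives
\[
1-\AUC\ge\int_0^1w(v)\int_0^{1-v}A^{-1}(u)\,\dd u\,\dd v\ge\int_0^1w(v)(m-v)_+\,\dd v=\Lambda(m).
\]
Reflection gives $\AUC\ge\Lambda(\AAUC)$. For concave models, the same calculation applies to \eqref{bandc} with $m=E(S)=2(1-\AAUC)$. Integrating the upper bound in \eqref{bandc} gives $\AUC\ge\Lambda(1)$.

For sharpness we use Result~\ref{r4}, noting that the AUC is continuous under weak convergence. Let $\xi$ be uniform and $W=w(\xi)$. A change of variables gives $E\{WI(\int_0^\xi w\in B)\}\le|B|$. Take $T=I(\xi\le m)$ and $V=T\int_0^\xi w$. Then \eqref{coup} holds with $U=T$, \eqref{coupc} holds with $S=T$, and $E(V)=\Lambda(m)$. So both upper bounds are sharp, and by reflection so is the bound $\Lambda(\AAUC)$. Finally, $V=1-\int_0^\xi w$ satisfies \eqref{coupc} with any $S$, and $1-E(V)=\Lambda(1)$.

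The bounds on the area in Corollary~\ref{c1} are the case $w=1$, together with $x-2x^2\le1/8$. The bound $\ROC(t)\ge t$ is in Result~\ref{r1}(a). For the upper bound, Lemma~\ref{l1} and \eqref{icv}, which are valid for all $a>0$, give
\[
a\{1-R(t)\}\ge\int_t^1\min(1,aR')\ge E\min(S,a)-t.
\]
That is, $R(t)\le t/a+E(1-S/a)_+$. Let $m=\max(t,1/2)$ and $a=t/\{m(1-m)\}$. Then $1-s/a\le t/s$ for $0<s\le1$. Indeed, this reduces to $(s-2t)^2\ge0$ when $t\le1/2$, and to $(1-s)\{t-s(1-t)\}\ge0$ when $t\ge1/2$. Hence
\[
R(t)\le m(1-m)+E\min(t/S,1)=m(1-m)+\AROC(t).
\]
By \eqref{extremal}, equality holds in the second example of Section~\ref{examples} with $s=t/m$. The same example with $s=1$ attains the quadratic bound for every $m$, and the constant $1/8$ for $m=1/2$. \qed

\subsection{Proof of Result \ref{r5}}
Sufficiency is the theorem of Pepe (2003) and Janes and Pepe (2008). For necessity, let $B$ be a set with $h=H_{\N}(B)\in(0,1)$, and put
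\[
\alpha(u)=\frac1h\int_B\rho_x(u)\,\dd H_D(x),\qquad \beta(u)=\frac1{1-h}\int_{B^c}\rho_x(u)\,\dd H_D(x).
\]
Then $\AROC=h\alpha+(1-h)\beta$. Fix $u,v\in(0,1)$ and realise the curves $\rho_x$ by \eqref{yz}. Translate each stratum so that the threshold $0$ has FPF $u$ and TPF $\rho_x(u)$ on $B$, and FPF $v$ and TPF $\rho_x(v)$ off $B$. The assumed inequality gives
\[
h\alpha(u)+(1-h)\beta(v)\le h\alpha(t)+(1-h)\beta(t),\qquad t=hu+(1-h)v.
\]
Away from the endpoints, this inequality is preserved when $\alpha$ and $\beta$ are convolved with the same smooth, compactly supported density. For the smoothed functions, put $u=t+(1-h)\delta$ and $v=t-h\delta$. The left side is maximal at $\delta=0$, so differentiating once gives $\alpha'=\beta'$, and differentiating twice gives $\alpha''\le0$.

Letting the smoothing tend to zero shows that $\alpha$ is concave and that $\alpha-\beta$ is constant. Both functions are continuous and vanish at $0$, so $\alpha=\beta=\AROC$. Thus
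\[
\int_B\rho_x(u)\,\dd H_D(x)=H_{\N}(B)\,\AROC(u),\qquad 0\le u\le1.
\]
Since $H_{\N}$ is not a point mass, this extends by additivity to all Borel sets $B$. Taking $u=1$ gives $H_D=H_{\N}$. Taking rational $u$ then gives $\rho_x=\AROC$ for almost every $x$. \qed

\begin{thebibliography}{99}
\small
\bibitem{B} Blackwell, D. (1953). Equivalent comparisons of experiments. \emph{Annals of Mathematical Statistics} \textbf{24}, 265--272.
\bibitem{FH} Fanjul-Hevia, A., Pardo-Fern\'andez, J. C. and Gonz\'alez-Manteiga, W. (2024). A new test for assessing the covariate effect in ROC curves. arXiv:2411.17464.
\bibitem{Fay} Fay, M. P., Brittain, E. H., Shih, J. H., Follmann, D. A. and Gabriel, E. E. (2018). Causal estimands and confidence intervals associated with Wilcoxon--Mann--Whitney tests in randomized experiments. \emph{Statistics in Medicine} \textbf{37}, 2923--2937.
\bibitem{Fe} Feller, W. (1971). \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd edn. Wiley.
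\bibitem{GP} Gonz\'alez-P\'erez, I., Stensrud, M. J. and Piccininni, M. (2026). On the choice of using raw or demographically-corrected scores. arXiv:2606.31418.
\bibitem{Ha} Hand, D. J. (1992). On comparing two treatments. \emph{The American Statistician} \textbf{46}, 190--192.
\bibitem{I18} In\'acio de Carvalho, V. and Rodr\'iguez-\'Alvarez, M. X. (2018). Bayesian nonparametric inference for the covariate-adjusted ROC curve. arXiv:1806.00473.
\bibitem{I22} In\'acio, V. and Rodr\'iguez-\'Alvarez, M. X. (2022). The covariate-adjusted ROC curve: the concept and its importance, review of inferential methods, and a new Bayesian estimator. \emph{Statistical Science} \textbf{37}(4).
\bibitem{JP08} Janes, H. and Pepe, M. S. (2008). Matching in studies of classification accuracy: implications for analysis, efficiency, and assessment of incremental value. \emph{Biometrics} \textbf{64}, 1--9.
\bibitem{JP09} Janes, H. and Pepe, M. S. (2009). Adjusting for covariate effects on classification accuracy using the covariate-adjusted receiver operating characteristic curve. \emph{Biometrika} \textbf{96}, 371--382.
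\bibitem{MP} McIntosh, M. W. and Pepe, M. S. (2002). Combining several screening tests: optimality of the risk score. \emph{Biometrics} \textbf{58}, 657--664.
\bibitem{Pe} Pepe, M. S. (2003). \emph{The Statistical Evaluation of Medical Tests for Classification and Prediction}. Oxford University Press.
\bibitem{Pic} Pic, R., Zhang, Z., Engelke, S. and Ziegel, J. (2026). Spatial aggregation of ROC and precision-recall curves. arXiv:2609.19517.
\bibitem{St} Strassen, V. (1965). The existence of probability measures with given marginals. \emph{Annals of Mathematical Statistics} \textbf{36}, 423--439.
\bibitem{WW} Wang, B. and Wang, R. (2016). Joint mixability. \emph{Mathematics of Operations Research} \textbf{41}, 808--826.
\end{thebibliography}
\end{document}
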